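# Classifying Quantified Temporal Constraints with Bounded Alternation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A temporal structure is a relational structure over $\mathbb Q$ whose relations are first-order definable from the order. Rydval, Semanišinová, and Wrona proved that the quantified constraint satisfaction problem (QCSP) of an Ord-Horn temporal structure is in P or coNP-hard. We show that their hard cases are coNP-*complete* for every fixed number $k\ge5$ of quantifier blocks, and that the bound five is optimal.

We also remove the restriction to Ord-Horn. For every temporal structure, the QCSP with $k\ge5$ blocks is in P, NP-complete, or coNP-complete independently of $k$, or else it climbs the entire polynomial hierarchy as $k$ grows. For structures without a constant polymorphism the result is exact: for every odd $k\geq3$, the problem is in P, coNP-complete, or $\Sigma_k^{\mathrm P}$-complete.

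## 1 Introduction

The problem $\mathrm{QCSP}(\mathfrak B)$ asks whether a sentence built from atoms, conjunction, and both quantifiers holds in a fixed structure $\mathfrak B$. We write $\Sigma_k\text{-QCSP}(\mathfrak B)$ for its restriction to prenex sentences with $k$ possibly empty quantifier blocks, the first of which is existential. The problem $\Pi_k\text{-QCSP}(\mathfrak B)$ is defined dually. Thus $\Sigma_1\text{-QCSP}(\mathfrak B)$ is the constraint satisfaction problem $\mathrm{CSP}(\mathfrak B)$.

Bodirsky and Kára [6] showed that the CSP of a temporal structure is in P if the structure is preserved by a constant operation or by one of *eight operations*: $\min$, $mi$, $mx$, $\ell\ell$, and their duals. Otherwise it is NP-complete. In the quantified setting, $\min$ and $mx$ still give tractability [3]. Classifications have been published for equality structures [2, 17], positive structures [10], dually-closed structures [16], and Ord-Horn structures [15].

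### 1.1 Ord-Horn and bounded alternation

A temporal relation is *Ord-Horn* (OH) if it is defined by a conjunction of clauses $x_1\ne y_1\vee\dots\vee x_p\neq y_p\vee x\ge y$, in which the final disjunct may be missing. The *Guarded Ord-Horn* (GOH) fragment of Chen and Wrona [14] is recalled in Appendix A. Our starting point is the following dichotomy.

**Theorem 1** ([15]). *For an OH structure $\mathfrak B$, the problem $\mathrm{QCSP}(\mathfrak B)$ is in P if $\mathfrak B$ is GOH or preserved by $\pi\pi$ or its dual, and coNP-hard in all other cases.*

The hard side of Theorem 1 comes with no matching upper bound, and it contains PSPACE-complete problems [17]. For *equality structures*, whose relations are definable from $=$ alone, the effect of bounding the alternation is known. Such a structure is:

- *negative* if its relations are conjunctions of equalities and of disjunctions of disequalities;
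- *positive* if they have CNF definitions without disequalities;
- *Horn* if they have CNF definitions with at most one equality per clause.

**Theorem 2** ([17], building on [2]). *Let $\mathfrak B$ be an equality structure and $k\ge2$. Then $\Pi_k\text{-QCSP}(\mathfrak B)$ is in LOGSPACE if $\mathfrak B$ is negative; else NP-complete if it is positive; else coNP-complete if it is Horn; and else $\Pi_{k-2}^{\mathrm P}$-hard.*

### 1.2 Contributions

We extend the classification under bounded alternation to all temporal structures. The operations are recalled in Section 2. *Tameness* (Definition 13) is expressed by the non-definability of finitely many relations of arity at most four.

**Theorem 3.** *Let $\mathfrak B$ be a temporal structure.*

1. *Suppose that $\mathfrak B$ or its dual is (a) preserved by $\min$, $mi$, or $mx$, or (b) preserved by $\pi\pi$ and by one of $\ell\ell$ and dual $\ell\ell$, or (c) tame. Then $\Sigma_k\text{-QCSP}(\mathfrak B)$ is in P for every $k$.*
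2. *Otherwise, if $\mathfrak B$ is preserved by $\ell\ell$ or its dual, then $\Sigma_k\text{-QCSP}(\mathfrak B)$ is coNP-complete for every $k\ge5$.*
3. *Otherwise, if $\mathfrak B$ is a positive equality structure, then $\Sigma_k\text{-QCSP}(\mathfrak B)$ is NP-complete for every $k\ge3$.*
4. *Otherwise, there is a constant $c$ such that $\Sigma_{k+c}\text{-QCSP}(\mathfrak B)$ is $\Sigma_k^{\mathrm P}$-hard for every $k$.*

For expansions of $(\mathbb Q;<)$, and more generally without constant polymorphisms, we determine the exact level.

**Theorem 4.** *Let $\mathfrak B$ be a temporal structure without a constant polymorphism, and let $k\ge3$ be odd. Then case 3 does not occur, and $\Sigma_k\text{-QCSP}(\mathfrak B)$ is in P in case 1, coNP-complete in case 2, and $\Sigma_k^{\mathrm P}$-complete in case 4.*

Within OH, we obtain the following strengthening of Theorem 1.

**Corollary 5.** *If an OH structure $\mathfrak B$ is not GOH and is preserved by neither $\pi\pi$ nor its dual, then $\Sigma_k\text{-QCSP}(\mathfrak B)$ is coNP-complete for every $k\ge5$.*

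One might hope that Theorem 4 holds for the prefix $\forall\exists$, or that cases 2 and 4 are equally exact in the presence of constant polymorphisms. Both hopes fail unless P = NP.

**Proposition 6.**

1. *For some OH structure without a constant polymorphism, $\Pi_2\text{-QCSP}$ is in P and $\Sigma_3\text{-QCSP}$ is coNP-complete.*
2. *For some OH structure, $\Sigma_4\text{-QCSP}$ is in P and $\Sigma_5\text{-QCSP}$ is coNP-complete.*
3. *For every $k$, some structure in case 4 has its $\Sigma_k\text{-QCSP}$ in P.*

Case 1 answers, for bounded alternation, the question of [15] about $mi$. That paper also asks whether preservation by $\pi\pi$ puts the QCSP in NP. By Theorem 4, applied to the relation $T_3$ below, the answer is no unless the polynomial hierarchy collapses.

Cases 1, 2, and 4 are treated in Sections 3, 4, and 5. Case 3 follows from Theorem 2, because negative structures are Horn and hence preserved by $\ell\ell$. It is absent from Theorem 4 because positive equality structures have constant polymorphisms. Corollary 5 and Proposition 6 are proved in Appendix A.

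## 2 Preliminaries

### 2.1 First-order structures

Signatures are finite, and formulas may use $=$ and $\bot$. A *qpp-formula* is built from atoms using $\wedge,\exists,\forall$. A *pp-formula* is a qpp-formula without $\forall$. We view a sentence as a game between the existential player (EP) and the universal player (UP).

Substituting definitions for atoms and merging their prefixes block by block gives the following.

**Proposition 7.** *If $\mathfrak B$ qpp-defines $R$, then there is $c$ such that $\Sigma_k\text{-QCSP}(\mathfrak B,R)$ reduces to $\Sigma_{k+c}\text{-QCSP}(\mathfrak B)$ for all $k$. For pp-definitions and odd $k$, one can take $c=0$.*

A *polymorphism* of $\mathfrak B$ is a homomorphism from a finite power of $\mathfrak B$ to $\mathfrak B$. A *periomorphism* is a homomorphism to $\mathfrak B$ from the substructure of $\mathfrak B^{\mathbb N}$ on the periodic sequences. Since temporal structures are $\omega$-categorical, the following applies to them.

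**Theorem 8** ([8, 13]). *A relation is pp-definable in an $\omega$-categorical structure iff all polymorphisms preserve it. It is qpp-definable iff all surjective periomorphisms preserve it.*

### 2.2 Temporal structures

We treat tuples as assignments to variables and freely move them by automorphisms of $(\mathbb Q;<)$. A *tie* of a tuple is a pair of variables with the same value. The ties form its *kernel*, whose classes are its *levels*. For sets of variables, $Y<Z$ means that $y<z$ for all $y\in Y$ and $z\in Z$. A set $Y$ is *initial* in $R$ if some tuple of $R$ places $Y$ strictly below all other variables.

For an equivalence relation $E$ on the variables, $R/E$ is obtained by identifying equivalent variables. *Duals* are obtained by reversing the order of $\mathbb Q$.

The binary operations we need are specified by how they order the variables when applied to tuples $t,s$.

- $\mathit{lex}(t,s)$ orders by $t$ and breaks ties by $s$.
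- $\pi\pi(t,s)$ starts with the variables where $t\le0$, ordered by $t$, and continues with the others, ordered by $s$.
- $\ell\ell(t,s)$ does the same, but breaks ties in each part by the other tuple.
- $mi(t,s)$ orders by $\min(t,s)$ and breaks ties in the sequence $t=s$, $t>s$, $t<s$.
- $mx(t,s)$ orders by $\min(t,s)$ and breaks ties in the sequence $t\ne s$, $t=s$.

If $t$ places $Y$ strictly below all other variables, then $t\triangleleft_Y s$ denotes $\ell\ell(t,s)$ with $t$ shifted to be non-positive exactly on $Y$.

We use the following relations.

| Relation | Definition |
|---|---|
| $\mathrm D(x,y,z)$ | $x=y\Rightarrow x=z$ |
| $\mathrm M^+(x,y,z)$ | $x=y\Rightarrow x\ge z$ |
| $\mathrm M^-(x,y,z)$ | $x=y\Rightarrow x\le z$ |
| $\mathrm M^-_<(x,y,z)$ | $x=y\Rightarrow x<z$ |
| $R_{\min}(x,y,z)$ | $x>y\vee x>z$ |
| $T_3(x,y,z)$ | $x=y<z\vee x=z<y$ |
| $\mathrm{Betw}(x,y,z)$ | $x<y<z\vee z<y<x$ |
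| $\mathrm{Cycl}(x,y,z)$ | $x<y<z\vee y<z<x\vee z<x<y$ |
| $\mathrm{Sep}(x,y,u,v)$ | all distinct, and $x,y$ separate $u$ from $v$ in the cyclic order |
| $\mathrm{Or}(x,y,z)$ | $z=x\vee z=y$ |
| $\mathrm{Mix}(x,y,z)$ | $y=z\vee(x<y\wedge x<z)$ |

Up to the order of arguments, Mix is the relation $R^{\mathrm{mix}}$ of [4]. The relation $T_3$ is preserved by $\pi\pi$. None of Betw, Cycl, and Sep is preserved by $\pi\pi$, $\ell\ell$, or their duals.

**Theorem 9** ([5, 6]; see also [1]). *Let $\mathfrak B$ be a temporal structure.*

- (a) *Preservation by $\min$, $mi$, or $mx$ implies preservation by $\pi\pi$. Preservation by $\ell\ell$ or its dual implies preservation by lex. Each of the eight operations puts $\mathrm{CSP}(\mathfrak B,<)$ in P.*
- (b) *If $\mathfrak B$ has no constant polymorphism, then it is an equality structure or pp-defines $<$, Betw, Cycl, or Sep.*
- (c) *Suppose that $\mathfrak B$ pp-defines $<$. Then it pp-defines Betw or is preserved by $\pi\pi$, $\ell\ell$, or one of their duals. If it is preserved by $\pi\pi$, then it pp-defines $T_3$ or is preserved by $\min$, $mi$, or $mx$.*
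- (d) *An equality structure is preserved by $\ell\ell$ iff it is Horn. If it is not Horn and has no constant polymorphism, then it pp-defines all equality relations.*

An *$\ell\ell$-Horn clause* has the form
$$E\ \Rightarrow\ h>z_1\vee\dots\vee h>z_q\ \ [\,\vee\ h=z_1=\dots=z_q\,],$$
where $E$ is a conjunction of equalities and $q\ge0$. We call $h$ its *head* and the $z_i$ its *tails*. The clause is *weak* if the bracketed disjunct is present, and *strict* otherwise.

**Proposition 10.** *Let $R$ be a temporal relation.*

- (a) ([3]) *$R$ is preserved by $\pi\pi$ iff it is defined by clauses $x\ne y_1\vee\dots\vee x\ne y_p\vee x\ge z_1\vee\dots\vee x\ge z_q$. Equivalently, every $t\notin R$ has a level $K$, with set $U$ of variables above it, such that no tuple of $R$ is constant on $K$ and satisfies $K<U$.*
- (b) ([7, Proposition 3.5]) *$R$ is preserved by $\ell\ell$ iff it is defined by $\ell\ell$-Horn clauses.*

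**Lemma 11.** *Let $R\neq\emptyset$ be preserved by $\ell\ell$.*

- (a) *$R$ has a generic tuple, that is, one with only the ties common to all tuples of $R$.*
- (b) *Let $Y,\{w\},Z$ partition the variables, with $Y$ initial. Then $Y\cup\{w\}$ fails to be initial iff $R$ entails $w\ge\min Z$.*
- (c) *If $t\notin R$ is injective, then $R$ entails $w\ge\min Z$ for some $w$, where $Z$ is the set of variables above $w$ in $t$.*
- (d) *Suppose that $R$ has an injective tuple, and let $Z\not\ni w$ be inclusion-minimal such that $R$ entails $w\ge\min Z$. If $|Z|\ge2$, then $R$ and $<$ pp-define $R_{\min}$. If $R$ contains the constant tuples, then $R$ pp-defines $\le$.*

*Proof.* For (a), apply lex repeatedly.

For (b), let $t$ witness that $Y$ is initial. If some $s\in R$ satisfies $w<Z$, then $t\triangleleft_Y s$ shows that $Y\cup\{w\}$ is initial. The converse is clear.

For (c), let $t$ order the variables as $w_1<\dots<w_n$. Suppose that for each $j$ some $s_j\in R$ satisfies $w_j<\{w_{j+1},\dots,w_n\}$. If $q\in R$ satisfies $w_{j+1}<\dots<w_n$, then $s_j\triangleleft q$, cut just above $w_j$, satisfies $w_j<\dots<w_n$. Downward induction gives $t\in R$.

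For (d), minimality and lex give, for each $z\in Z$, an injective $t_z\in R$ with $z<w<Z\setminus\{z\}$. Suppose $|Z|\ge2$ and fix $z\in Z$. The tuples $t_{z'}$ show that the projection of $R\wedge b<z\wedge c<Z\setminus\{z\}$ to $(w,b,c)$ is $R_{\min}$.

Now suppose that $R$ contains the constant tuples, and project it to $\{w\}\cup Z$. By (c) and the tuples $t_z$, the projection contains every injective tuple in which $w$ is not least. Moreover, any tuple $s$ of the projection in which $w$ is minimal is constant. Indeed, if $s$ had $w<z$, then $\mathit{lex}(s,t_z)$ would satisfy $w<Z$.

Take variables $x,v_1,\dots,v_{|Z|}$. For each $i$, impose the projection with $v_i$ as $w$ and all the other variables as $Z$. Then $x$ is minimal in every solution, and both $x=v_1$ and $x<v_1$ are possible. This defines $x\le v_1$. ∎

**Corollary 12.** *Let $\mathfrak B$ be preserved by $\ell\ell$.*

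- (a) *$\mathfrak B$ is OH iff $(\mathfrak B,<)$ does not pp-define $R_{\min}$.*
- (b) *If $\mathfrak B$ has a constant polymorphism and is not an equality structure, then it pp-defines $\le$.*

*Proof.* (a) OH relations are closed under pp-definitions, and $R_{\min}$ is not OH [7, 15]. Conversely, suppose that $R_{\min}$ is not definable. Let $R$ be a relation of $\mathfrak B$, and let $t\notin R$ have kernel $E$. By Lemma 11, $R/E$ is empty, entails a further equality, or entails a single inequality violated by $t$. In each case $t$ violates an OH clause entailed by $R$.

(b) Some $R/E$ contains one injective tuple and omits another. Apply Lemma 11(c) and (d). ∎

**Definition 13.** A *trigger* is a relation $T(x,x',w,y)$ that entails $x=x'\Rightarrow w>y$ and is of one of two kinds:

- it contains all tuples satisfying this implication and $\{w,y\}>\{x,x'\}$; or
- it contains all tuples satisfying this implication and $\{w,y\}<\{x,x'\}$.

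A structure $\mathfrak B$ is *tame* if it is preserved by $\ell\ell$, and $(\mathfrak B,<)$ pp-defines no trigger, none of $\mathrm D,\mathrm M^+,\mathrm M^-$, and at most one of $\mathrm M^-_<$ and $R_{\min}$.

Since pp-definability is decidable for temporal structures [9], so is the case distinction in Theorem 3.

## 3 Identifying the tractable cases

Following the idea of collapsibility [11], we replace a universal block by polynomially many instantiations.

Let $\bar x=(x_1,\dots,x_n)$ and $\bar u=(u_1,\dots,u_m)$. Given values for $\bar x$, choose numbers $e_0<e_1<\dots<e_m$ with $e_0<\bar x<e_1$. A *pattern* is a map from $\bar u$ to $\bar x\cup\{e_0,\dots,e_m\}$. A set of patterns is *sufficient* if, for every $R(\bar x,\bar u)$ pp-definable in $(\mathfrak B,<)$ and all values of $\bar x$, the formula $\forall\bar u\,R$ holds whenever $R$ holds for each of these patterns.

**Lemma 14.** *If sufficient sets can be computed in time polynomial in $n+m$, then each $\Sigma_k\text{-QCSP}(\mathfrak B)$ reduces in polynomial time to $\mathrm{CSP}(\mathfrak B,<)$.*

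*Proof.* Replace the innermost subformula $\forall\bar u\exists\bar v\,\phi$ by a conjunction of copies of $\exists\bar v\,\phi$, one for each pattern. Quantify the $e_i$ existentially and impose their order constraints. The result is an equivalent pp-formula of polynomial size. Repeat at most $k$ times. ∎

### 3.1 Structures preserved by $\pi\pi$

**Lemma 15.** *Let $\mathfrak B$ be preserved by $\pi\pi$ and by $mi$ or lex. Consider the patterns that send all of $\bar u$ to one element of $\bar x\cup\{e_0\}$, except for at most one variable sent to $e_1$. These are sufficient.*

*Proof.* Call a nonempty set $K\subseteq V$ *attainable on $V$* if some tuple of $R$ takes its minimum over $V$ exactly on $K$. A nonempty intersection of two attainable sets is attainable: align the two minima and apply $mi$ or lex.

Suppose $(\bar a,\bar b)\notin R$, and take $K,U$ from Proposition 10(a). Then $K$ is not attainable on $V=K\cup U\cup\bar u$. If $V\setminus K$ contains two variables $u,u'$ from $\bar u$, then one of $K\cup\{u\}$ and $K\cup\{u'\}$ is not attainable either. Enlarge $K$ in this way until at most one variable of $\bar u$ is outside it, and send that variable to $e_1$.

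Send the rest of $\bar u$ to some $x_i\in K$ if there is one, and to $e_0$ otherwise. Together with $\bar a$, this gives a tuple whose minimum over $V$ is taken exactly on $K$. It is therefore not in $R$. ∎

### 3.2 Tame structures

Variables $x,x'$ form a *free pair* in $R$ if there are $s^+,s^-\in R$ with $x<x'$ and $x>x'$, respectively. We write $R^=$ for $R\wedge x=x'$. In a tame structure, tying a free pair has very limited consequences.

**Lemma 16.** *Let $\mathfrak B$ be tame, and let $R$ be pp-definable in $(\mathfrak B,<)$ and have an injective tuple. Let $x,x'$ be a free pair with $R^=\ne\emptyset$.*

1. *$R^=$ has a tuple whose only tie is $x=x'$.*
2. *Let $Y$ be initial in $R^=$ and $w\notin Y\cup\{x,x'\}$. If $Y\cup\{w\}$ is initial in $R$ but not in $R^=$, then $x\notin Y$, the relation $R^=$ entails $w\ge x$, and $\mathfrak B$ is OH.*

*Proof.* We start with item 2. Let $Z$ consist of the variables outside $Y\cup\{w\}$, and let $s\in R^=$ witness that $Y$ is initial. As in Lemma 11(b), some $q\in R$ satisfies $Y<w<Z$. Such tuples exist with either order on $x,x'$: take $\mathit{lex}(s,s^\pm)\triangleleft_Y q$ if $x,x'\in Y$, and $q\triangleleft_{Y\cup\{w\}}s^\pm$ if $x,x'\in Z$.

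Let $T(x,x',w,y)$ be the projection of $R\wedge y<Z$, where $y$ is a new variable. Since $R^=$ entails $w\ge\min Z$, the relation $T$ entails $x=x'\Rightarrow w>y$.

*Case 1: $x,x'\in Y$.* Take values with $\{w,y\}>\{x,x'\}$. If $x\ne x'$, they belong to $T$: use one of the tuples just constructed and move $Z$ above $y$. If $x=x'$ and $w>y$, use $s$ and move $Z\cup\{w\}$ above $y$. So $T$ is a trigger, a contradiction.

*Case 2: $x,x'\in Z$, and some $s'\in R^=$ has $w<x$.* Take values with $\{w,y\}<\{x,x'\}$. If $x\ne x'$, argue as in Case 1. If $x=x'$ and $w>y$, use $s'$ with all its values above $y$. Again $T$ is a trigger.

*Case 3: $x,x'\in Z$, and $R^=$ entails $w\ge x$.* For $x\ne x'$, the value of $w$ can be arbitrarily small. For $x=x'$, it can be made smaller than any given number above $x$. Hence the projection of $R\wedge w<h$ to $(x,x',h)$ is $\mathrm M^-_<$. By tameness and Corollary 12(a), $\mathfrak B$ is OH. This proves item 2.

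For item 1, let $s$ be generic in $R^=$. Suppose that $s$ has a non-singleton level $K\not\ni x$, and let $Y$ be the set of variables below $K$. Applying lex to $s$ and an injective tuple shows that $Y\cup\{w\}$ is initial in $R$ for some $w\in K$. This set is not initial in $R^=$. By item 2, $x\notin Y$ and $s$ satisfies $w\ge x$. So $x\in K$, a contradiction.

It remains to exclude that a third variable $z$ is tied to $x$ in $s$. Suppose it is, and let $Q(x,x',z)$ be the projection of $R$. It entails $x=x'\Rightarrow x=z$. It contains the constant tuples and injective tuples with both orders on $x,x'$.

If $Q$ is an equality relation, then, as in [2, 16],
$$\mathrm D(x,y,z)\iff\exists v,w\ \big(Q(x,y,v)\wedge Q(x,y,w)\wedge Q(v,w,z)\big).$$

Otherwise $Q$ pp-defines $\le$ by Corollary 12(b). If $z$ is least in some injective $t\in Q$, then the tuples $t\triangleleft_{\{z\}}s^\pm$ show that $\exists z\,(Q\wedge z\le h)$ defines $\mathrm M^-$. If not, then each of $x,x'$ is least in some injective tuple. Combining these two tuples by $\triangleleft$ gives both $x<x'<z$ and $x'<x<z$, so $\exists z\,(Q\wedge z\ge h)$ defines $\mathrm M^+$. Each outcome contradicts tameness. ∎

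**Lemma 17.** *Let $\mathfrak B$ be tame, with arities at most $r\geq2$. The patterns that differ from the default pattern $u_i\mapsto e_i$ in at most $2r$ places are sufficient.*

*Proof.* Let $\phi(\bar x,\bar u,\bar v)$ be a conjunction of atoms, fix values for $\bar x$, and put $X=\bar x\cup\bar u$. Call the assignments to $X$ given by these patterns *special*. Assume that they all extend to solutions of $\phi$. We show that an arbitrary assignment $\alpha$ to $X$, with the fixed values on $\bar x$, extends too.

First identify variables of $\bar x$ with equal values. Then identify variables that are equal in all solutions. The second step merges no two variables of $X$, because the default assignment is injective and extends. Now $\phi$ has an injective solution.

Let $W$ be the set of variables outside $X$. For a set $S$ of variables, let $E_S$ be the equivalence relation that identifies the variables of $S\cap X$ with equal $\alpha$-values, and no others.

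**Claim.** *If $|S|\le2r$, there is a chain $E_0\subset\dots\subset E_p=E_S$ starting at equality such that each $\phi/E_i$ has an injective solution and each step merges a free pair of $\phi/E_i$. Every special assignment with kernel $E_S$ extends to a solution with kernel $E_S$.*

*Proof of the claim.* Build each class by adding one variable of $\bar u$ at a time, starting from its variable in $\bar x$ if it has one.

Each $E_i$ is the kernel of a special assignment. Give a class the value of its variable in $\bar x$, or else the default value of one of its members. We may also move any one class inside $S\cap\bar u$ to $e_0$. Hence all $\phi/E_i$ are satisfiable, and the two classes merged next can be put in either order.

Lemma 16(1) now gives injective solutions by induction. The last assertion follows by applying lex. ◁

Fix such a chain for the scope $S$ of each constraint $R$. The conclusions about injective tuples and free pairs pass from $\phi/E_i$ to $R/E_i$ by projection.

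Call a union $Y$ of $E_X$-classes *good* if $Y\cap X$ is downward closed under $\alpha$, and $Y\cap S$ is initial in $R/E_S$ for every constraint $R$ with scope $S$. The empty set is good.

Suppose that every proper good set remains good after adding a suitable class. We then obtain a linear order on the classes that agrees with $\alpha$. By Lemma 11(c) it satisfies every constraint, and we are done. So assume that some proper good set $Y$ cannot be enlarged.

For each $w\in W\setminus Y$, choose a constraint $R_w$, with scope $S_w$, that prevents adding $w$. Follow the chain for $S_w$. Either $(Y\cup\{w\})\cap S_w$ is not initial at its start, or it ceases to be initial at some step. By Lemmas 11(b) and 16(2), one of the following holds:

- (i) $R_w$ entails $w\ge\min\big(S_w\setminus(Y\cup\{w\})\big)$;
- (ii) $\mathfrak B$ is OH, and $R_w/E_{S_w}$ entails $w\ge x$ for some $x\in X\setminus Y$.

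If $X\subseteq Y$, only (i) occurs. This fails for the least variable outside $Y$ in an injective solution. So let $H$ be the $\alpha$-least class in $X\setminus Y$. Some constraint $R_H$, with scope $S_H$, prevents adding $H$. Thus $R_H/E_{S_H}$ entails
$$H\ge\min\big(S_H\setminus(Y\cup H)\big).$$

We choose $C\subseteq W\setminus Y$ and a set $S$ of at most $2r$ variables as follows.

- If (ii) never occurs, take $C=W\setminus Y$ and $S=S_H$.
- Otherwise $\mathfrak B$ is OH. By Lemma 11(d) and Corollary 12(a), each minimum above can be replaced by a single variable. Follow these inequalities from $H$ until reaching $X$ or repeating a variable. Let $C$ be the set of variables of $W$ visited. Only the last of them, $w$, can be of type (ii). Take $S=S_H\cup S_w$ if it is, and $S=S_H$ otherwise.

In any solution with kernel $E_S$, each variable of $C\cup(H\cap S)$ is at least as large as some variable of $C\cup(X\setminus Y)$ outside its own $E_X$-class.

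Take the special assignment with kernel $E_S$ constructed in the claim. Move $H\cap S$ to $e_0$ unless it contains a variable of $\bar x$. By the choice of $H$, the set $H\cap S$ now lies strictly below the rest of $X\setminus Y$. Extend this assignment to a solution with kernel $E_S$.

The minimum over $C\cup(X\setminus Y)$ is not attained in $C$, since variables of $W$ have no ties. So it is attained exactly on $H\cap S$, contrary to the inequality for $H$. ∎

*Proof of case 1 of Theorems 3 and 4.* For $\min$ and $mx$, the whole QCSP is in P by [3]. In the other cases, combine Lemma 15 or Lemma 17 with Lemma 14 and Theorem 9(a). ∎

## 4 Identifying the coNP-complete cases

### 4.1 Short refutations

We use nested certificates, as in [12, 17]. Their size is controlled by the next lemma, whose proof is a variant of the algorithm in [7].

**Lemma 18.** *Satisfiability of a set of $\ell\ell$-Horn clauses on $n$ variables is decidable in polynomial time. An unsatisfiable set has an unsatisfiable subset of at most $2n$ clauses.*

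*Proof.* Maintain a partition of the variables, initially into singletons. A clause is *active* if its premise holds in the partition. Regard its head and tails as classes, and ignore tails equal to the head. Ignore weak clauses with no tail left.

Repeatedly delete a class $H$ such that every active clause with head $H$ has a tail that was already deleted. If all classes are deleted, assigning increasing values in the order of deletion gives a solution.

Otherwise, choose for each remaining class an active clause with that head and no deleted tail. Draw arcs from heads to tails, and take a strongly connected component $C$ that no arc leaves. Record the $|C|$ clauses chosen for $C$.

In any solution, a class of least value in $C$ has a weak clause whose tails share its value. This propagates through $C$. Hence, if one of these clauses is strict, the recorded clauses are unsatisfiable. Otherwise $|C|\ge2$, and the recorded clauses force all of $C$ to be equal. Merge $C$ and restart.

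A merging round records $|C|$ clauses and removes $|C|-1\ge|C|/2$ classes. The final round records at most one clause per remaining class. The total is at most $2n$. ∎

**Lemma 19.** *If $\mathfrak B$ is preserved by $\ell\ell$, then $\Sigma_k\text{-QCSP}(\mathfrak B)$ is in coNP for every $k$.*

*Proof.* We first show that, for an $\ell\ell$-Horn clause $C$, the formula $\forall\bar u\,C$ is true or equivalent to an efficiently computable $\ell\ell$-Horn clause.

Consider the classes determined by the premise. Remove tails in the class of the head; if $C$ is weak and no tail remains, it is true. Call a class *universal* if it lies within $\bar u$, and represent each other class by a free variable. Let $E_0$ express the equalities that the premise entails among the free variables.

- If the head is universal, the UP places it lowest. The result is $\neg E_0$.
- Otherwise, the UP does best to place all universal classes highest. The premise becomes $E_0$ and the universal tails disappear. If there was such a tail, the clause becomes strict.

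By Proposition 10(b), it follows that all qpp-definable relations are defined by $\ell\ell$-Horn clauses.

Next, the negation of a clause on $n$ variables is a disjunction of at most $n$ conjunctions of atoms $=,\le,<$. So, by Lemma 18, entailment of a clause by a set of clauses is decidable in polynomial time and is witnessed by at most $2n^2$ of them.

We now prove by induction on the number of blocks that the problem "does the qpp-formula $\Phi$ entail the clause $C$?" is in NP. For existential formulas it is in P.

Let $\Phi=\exists\bar y\forall\bar u\,\Psi$. Then $\forall\bar u\,\Psi$ is the conjunction of the formulas $\forall\bar u\,C'$, over all clauses $C'$ entailed by $\Psi$. Thus $\Phi$ entails $C$ iff at most $2n^2$ of these formulas together entail $C$. Guess these clauses $C'$ along with their certificates, and check the entailment. For fixed $k$ the total size is polynomial.

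Finally, a sentence is false iff it entails $x>x$ for a fresh variable $x$. ∎

### 4.2 Hardness

A *link* is a relation $G(z,u,z')$ that entails $z=u\Rightarrow z'=z$, holds whenever $z'=z$, and holds whenever $z\ne u$ and $z'>z$. The relation $\mathrm D$ is a link. So is $\mathrm M^+(z,u,z')\wedge z\le z'$, which is pp-definable from $\mathrm M^+$.

The next lemma plays the role of the case analysis of quaternary relations in [15].

**Lemma 20.** *Let $\mathfrak B$ be preserved by $\ell\ell$ but not by $\pi\pi$, and suppose that $(\mathfrak B,<)$ pp-defines a link $G$. Then it pp-defines a relation $N(a,a',b,b')$ that entails $a\ne a'\vee b\ne b'$ and contains all tuples satisfying this disjunction and $a\le a'<b\le b'$.*

*Proof.* Let $R$ be a pp-definable relation of least arity not preserved by $\pi\pi$. By Proposition 10(a), there is $t\notin R$ with the following property. For every level $K$ of $t$, some $s_K\in R$ is constant on $K$ and satisfies $K<U_K$, where $U_K$ is the set of variables above $K$ in $t$.

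By Lemma 11(c), $t$ is not injective. Let $L$ be its highest non-singleton level, and take distinct $x,x'\in L$.

Identifying $x$ and $x'$ lowers the arity, so the resulting relation is preserved by $\pi\pi$. Hence $t$ has a level $K$ such that no tuple of $R$ with $x=x'$ is constant on $K$ and satisfies $K<U_K$. In particular $K\ne L$, and we may assume that $s_K$ satisfies $x<x'$.

*Case 1: $K$ is below $L$.* Let $N$ be the projection of
$$R\ \wedge\ x=b\ \wedge\ x'=b'\ \wedge\ a<U_K\ \wedge\bigwedge_{z\in K}G(a,a',z).$$
It excludes $a=a'\wedge b=b'$. If $b<b'$, use $s_K$ with $K$ at $a$. If $a<a'$ and $b=b'$, use $s_L$ with all values above $a$.

*Case 2: $K$ is above $L$.* Then $K$ is a singleton $\{z\}$. Let $N$ be the projection of
$$R\ \wedge\ x=a\ \wedge\ x'=a'\ \wedge\ b<U_K\ \wedge\ G(b,b',z).$$
It again excludes $a=a'\wedge b=b'$. The tuple $s_L\triangleleft s_K$, cut just above $L$, satisfies $x<x'<z<U_K$. With $z$ at $b$, it covers $a<a'$. If $a=a'$ and $b<b'$, use $s_L$ with $\{z\}\cup U_K$ above $b$. ∎

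**Lemma 21.** *Let $\mathfrak B$ be preserved by $\ell\ell$, not tame, and preserved by neither $\pi\pi$ nor its dual. Then $\Sigma_3\text{-QCSP}(\mathfrak B,<)$ is coNP-hard.*

*Proof.* Let $\psi$ be a CNF with $n$ variables and $m\ge2$ clauses. We construct a sentence that is true iff $\psi$ is unsatisfiable. Its first block contains variables constrained by $t<f$.

In Cases 1 and 2, the universal block is $u_1,\dots,u_n$. For a literal $\ell$ on the $i$th variable, let $p_\ell$ be the pair $(t,u_i)$ if $\ell$ is positive and $(f,u_i)$ otherwise. A clause is *hit* if one of its pairs is tied. The UP can hit all clauses iff $\psi$ is satisfiable.

*Case 1: a trigger $T$ is definable.* Take innermost variables $y_j$ for $j\in\mathbb Z_m$. Impose $T(p_\ell,y_j,y_{j+1})$ for each literal $\ell$ of clause $j$. If all clauses are hit, there is a strict cycle. If clause $j$ is not hit, the EP chooses $y_{j+1}>y_{j+2}>\dots>y_j$. These values go above or below all earlier ones, according to the kind of $T$.

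*Case 2: $\mathrm M^-_<$ and $R_{\min}$ are definable.* Impose $\mathrm M^-_<(p_\ell,y_j)$ for each literal $\ell$ of clause $j$. Add $t>\min(y_1,\dots,y_m)$, expressed by a chain of $R_{\min}$-constraints. A hit clause forces $y_j>t$, and any other clause allows $y_j<t$.

*Case 3: $\mathrm D$ or $\mathrm M^+$ is definable.* Take a link $G$ and the relation $N$ from Lemma 20. We use the two-chain gadget of [15], which derives from [17].

There is a universal variable $u_\ell$ for each literal. Set $z_0=t$ and $z'_0=f$, and quantify the other chain variables innermost. Impose:

- $G(z_{j-1},u_\ell,z_j)$ for each literal $\ell$ of clause $j$;
- $G(z'_{i-1},u_\ell,z'_i)$ for both literals $\ell$ on variable $i$;
- $N(t,z_m,f,z'_n)$.

Given a satisfying assignment, the UP gives true literals the value $t$ and false literals the value $f$. This forces $z_m=t$ and $z'_n=f$, which violates $N$.

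If $\psi$ is unsatisfiable, then either some clause has no literal of value $t$, or some variable has no literal of value $f$. At that step the EP raises the corresponding chain by a number in $(0,f-t)$. Both chains are otherwise kept constant. All constraints then hold.

*Case 4: $\mathrm M^-$ is definable.* Then so is $\mathrm M^-_<$. Unless Case 2 applies, $\mathfrak B$ is OH by Corollary 12(a). Its dual is then also OH, hence preserved by $\ell\ell$, and falls under Case 3. ∎

**Lemma 22.** *Let $\mathfrak B$ be preserved by $\ell\ell$ and a constant operation, but not by $\pi\pi$. If $\mathfrak B$ pp-defines $\le$, then it defines $<$ by a qpp-formula with prefix $\forall\exists$.*

*Proof.* The tuple $\pi\pi(t,s)$ is an image of $\ell\ell(t,s)$ under a weakly increasing map. So some weakly increasing map does not preserve $\mathfrak B$. Hence there is a pp-definable $R$ that entails $z_1\le\dots\le z_n$, contains the strictly increasing tuples, and omits some weakly increasing tuple.

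The *cut set* of a tuple of $R$ is $\{j:z_j<z_{j+1}\}$. By lex, cut sets are closed under union. They include $\emptyset$ and $\{1,\dots,n-1\}$ but not all subsets, so some singleton $\{j\}$ is missing.

Take a minimal cut set $J\ni j$, and impose $z_i=z_{i+1}$ for all $i\notin J$. In the resulting relation $R'$, a cut at $j$ forces all cuts in $J$. Let $i$ be a neighbour of $j$ in $J$.

If $i<j$, then $z_i=z_{i+1}$ forces $z_{j+1}=z_i$, whereas $z_i<z_{i+1}$ allows arbitrarily large $z_{j+1}$. Thus $x<y$ is defined by
$$\forall u\,\exists\bar z\ \big(R'\wedge z_i=x\wedge z_{i+1}=y\wedge u\le z_{j+1}\big).$$
If $i>j$, replace the last conjunct by $z_j\le u$. ∎

*Proof of case 2 of Theorems 3 and 4.* By duality, assume that $\mathfrak B$ is preserved by $\ell\ell$. Membership in coNP is Lemma 19.

Suppose first that $\mathfrak B$ is not an equality structure. If it has no constant polymorphism, it pp-defines $<$ by Theorem 9(b), and Lemma 21 gives hardness for three blocks. Otherwise Corollary 12(b) and Lemmas 21 and 22 give hardness for five blocks.

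Now let $\mathfrak B$ be an equality structure. It is Horn by Theorem 9(d). If it is positive, Lemma 11(a) shows that it is negative. So Theorem 2 gives hardness for three blocks, provided that negative structures are tame.

To check this, let $\mathfrak B$ be negative. A relation pp-definable in $(\mathfrak B,<)$ is a conjunction of equalities, strict inequalities, and disjunctions of disequalities. Indeed, after equalities are eliminated, quantified variables can take fresh values.

The relations $\mathrm D$ and $\mathrm M^\pm$ do not have this form, since they contain the constant tuples, entail no equality, and are not full. The relation $R_{\min}$ is not OH. Finally, a relation of this form that allows
$$x=x'<y<w,\qquad x<x'<w<y,\qquad x'<x<w<y$$
also allows $x=x'<w<y$. This excludes triggers of the first kind, and the second kind is symmetric. ∎

## 5 Identifying the hard cases

We reduce from quantified 3-CNF satisfiability with a $\Sigma_k$ prefix, which is $\Sigma_k^{\mathrm P}$-complete for odd $k$.

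Boolean variables are encoded by existentially quantified *bits*. For a universal Boolean variable, the UP plays rational numbers, and the EP supplies the bit in the next block. The two are connected by a *reading* formula with two properties:

- every move of the UP permits some value of the bit;
- each value of the bit is forced by some move of the UP.

Winning strategies then transfer in both directions. Parameters are quantified outermost, and auxiliary variables innermost.

### 5.1 Structures without a constant polymorphism

**Lemma 23.** *If $\mathfrak B$ is preserved by no constant operation and by none of the eight operations, then $\Sigma_k\text{-QCSP}(\mathfrak B)$ is $\Sigma_k^{\mathrm P}$-complete for every odd $k$.*

*Proof.* Membership holds because the players only need to choose order types. By Theorem 9, $\mathfrak B$ or its dual pp-defines all equality relations or one of $T_3$, Betw, Cycl, and Sep.

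*Case 1: all equality relations.* Encode each Boolean variable by a pair with the same quantifier, true iff it is tied. Clauses become equality relations.

*Case 2: $T_3$.* A projection of $T_3$ is $\le$. The relation $x\ge\min(y,z)$ is defined by
$$\exists y',z'\ \big(T_3(x,y',z')\wedge y\le y'\wedge z\le z'\big).$$
Fix a parameter $a$. A bit is a value $x\ge a$, true iff $x=a$. Negation is $T_3(a,x,x')$, and a clause is $a\ge\min(x,y,z)$. For the reading of $u$, use
$$a\ge\min(u,x)\ \wedge\ \exists h,v,w\ \big(h\ge\min(a,u)\wedge T_3(h,v,w)\wedge v\le u\wedge w\le x\big).$$
If $u>a$, this forces $x=a$ and is satisfied by $h=w=a$, $v=u$. If $u=a$, it forces $h=v=a$, and so holds exactly when $x>a$. If $u<a$, it is satisfied by $h=v=u$, $w=a$.

*Case 3: Betw.* The formula
$$\exists v,w\ \big(\mathrm{Betw}(x,x',v)\wedge\mathrm{Betw}(x',v,w)\wedge\mathrm{Betw}(y,y',v)\wedge\mathrm{Betw}(y',v,w)\big)$$
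says that the pairs $(x,x')$ and $(y,y')$ are both strictly increasing or both strictly decreasing. Take parameters $a\ne b$. By symmetry assume $a<b$, so that $<$ is expressible.

A bit is a pair of distinct values, true iff it is increasing. Three bits are not all equal iff they agree with $(p,q)$, $(q,r)$, $(r,p)$ for some $p,q,r$. Together with the constant bits $(a,b)$ and $(b,a)$, this pp-defines every Boolean relation on bits.

For the reading, require $y<u<z$ with $y\ne a$ and $z\neq b$. Require $y>a$ if the bit is true, and $z<b$ if it is false. Every $u$ permits a value. The move $u=a$ forces false, and $u=b$ forces true.

*Case 4: Cycl or Sep.* Take a parameter $e$ and cut the cyclic order at $e$. This gives a copy of $(\mathbb Q;<)$ on $\mathbb Q\setminus\{e\}$, to which we restrict all other existential variables.

Betweenness in this copy is pp-definable. For Sep it is $\mathrm{Sep}(x,z,y,e)$. For Cycl, the new order is $\mathrm{Cycl}(e,x,y)$, and $(\mathbb Q;<,\mathrm{Cycl})$ pp-defines Betw by Theorem 9(c). Use the bits of Case 3. In the case of Cycl, also require $\mathrm{Cycl}(e,a,b)$.

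Parameters $p_1<\dots<p_5$ determine open intervals $I_1<\dots<I_6$. By Boolean conditions on comparisons, require $(y,z,w)\in I_1\times I_5\times I_6$ for a false bit and $(y,z,w)\in I_4\times I_2\times I_3$ for a true bit.

Then $\mathrm{Cycl}(y,u,z)$, respectively $\mathrm{Sep}(y,z,u,w)$, says that $u$ lies on the arc running upwards from $y$ to $z$. Every $u$ permits a value. The move $u=p_2$ forces false, and $u=e$ forces true. ∎

This completes the proof of Theorem 4.

### 5.2 The general case

Call a relation *trivial* if it is empty or defined by a conjunction of equalities.

**Lemma 24.** *A temporal structure with a nontrivial relation qpp-defines one of $<$, $\le$, $\ne$, Or, Mix, and the dual of Mix.*

*Proof.* Let $R$ be a nontrivial qpp-definable relation of least arity $n$. If $n=2$ we are done, so assume $n\ge3$.

By minimality, $R$ entails no equality, and therefore all its proper projections are full. Each $R\wedge x_i=x_j$ is trivial and nonempty. Call the pair $\{x_i,x_j\}$ *loose* if $R$ contains all tuples with $x_i=x_j$. Tying any other pair forces a further equality.

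*Case 1: all pairs are loose.* The intersection of all coordinate permutations of $R$ is the set $\mathrm{NI}_n$ of non-injective tuples. Universally quantifying $n-3$ variables gives $\mathrm{NI}=\mathrm{NI}_3$. We claim that $\mathrm{Or}(a,b,c)$ is defined by
$$\forall u,u'\,\exists z,v,w\ \big(\mathrm{NI}(u,u',z)\wedge\mathrm{NI}(z,u',v)\wedge\mathrm{NI}(z,u,w)\wedge\mathrm{NI}(a,c,v)\wedge\mathrm{NI}(b,c,w)\big).$$
If $c=a$, take $z=v=u$ and $w=b$. The case $c=b$ is symmetric. Otherwise $v,w\in\{a,b,c\}$, whereas distinct fresh $u,u'$ force one of $v,w$ into $\{u,u'\}$.

In the remaining cases some tie forces another equality. Since proper projections are full, $n\le4$.

*Case 2: $n=4$.* A pair that is not loose forces the complementary pair to be tied. A pair meeting it in one variable cannot be loose, as $R$ would then contain a tuple with exactly three equal entries that violates this implication. Hence every pair forces its complement.

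An injective triple therefore extends to an injective tuple of $R$. After permuting coordinates, we may assume that it is increasing. The ternary relation
$$\exists w,w',v\ \big(R(w,x,y,v)\wedge R(w',x,y,v)\wedge R(w,w',x,z)\big)$$
holds for $x<y<z$ and entails $x=y\Rightarrow x=z$. It is nontrivial, contradicting minimality.

*Case 3: $n=3$.* Tying a pair that is not loose makes all three values equal.

Suppose that the two smallest entries of some injective tuple of $R$ form such a pair, and so do the two largest entries of some injective tuple. Permuting arguments gives relations $K,K'$ that entail $a=b\Rightarrow a=c$ and allow $a<b<c$ and $c<a<b$, respectively. Then
$$\forall z\,\exists v,w\ \big(K(x,y,v)\wedge K(x,y,w)\wedge K'(v,w,z)\big)$$
holds for $x<y$ but not for $x=y$, contradicting minimality. Up to duality, the two largest entries of every injective tuple of $R$ therefore form a loose pair.

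Without loose pairs, $R$ would be trivial. If $\{b,c\}$ is the only loose pair, then $R(a,b,c)$ consists of all tuples with $b=c$ and some injective tuples with $a$ least. Its projection to $(b,c)$ is full, so $R=\mathrm{Mix}$.

Finally, let $\{a,c\}$ and $\{b,c\}$ be the loose pairs, and put $Q(a,b,c)=R(a,b,c)\wedge R(b,a,c)$. This is Or, possibly together with the injective tuples having $c$ on top, and possibly together with those having $c$ in the middle.

If both kinds are present, then $Q(a,b,c)\wedge Q(a,c,b)$ is Mix. Otherwise
$$Q(a,b,c)\wedge\exists v\ \big(Q(v,c,a)\wedge Q(v,c,b)\big)$$
is Or. Indeed, take $v=b$ if $c=a$, and $v=a$ if $c=b$. With $c$ on top, the formula forces $a=v=b$. With $c$ in the middle, it forces $v$ to lie on both sides of $c$. ∎

The next lemma concerns the positive structures studied in [10]. Its induction on the number of values adapts the classical argument behind Słupecki's criterion.

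**Lemma 25.** *If $\mathfrak B$ qpp-defines $\le$ but not $<$, then it is preserved by $\min$ or $\max$, or it qpp-defines Or.*

*Proof.* We first show that all weakly increasing maps preserve $\mathfrak B$. If not, then after identifying variables some relation $R$ allows $z_1<\dots<z_n$ but omits the tuple obtained by merging just $z_i$ and $z_{i+1}$.

Impose $R$ and $z_1\le\dots\le z_n$. For $j=i+2,\dots,n$ in turn, quantify $\forall u_j\exists z_j$ with $z_j\ge u_j$. Then do the same for $j=i-1,\dots,1$ with $z_j\le u_j$. Either player can ensure that all steps except the $i$th are strict. So this formula defines $z_i<z_{i+1}$, a contradiction.

If both $x\ge\min(y,z)$ and $x\le\max(y,z)$ are qpp-definable, then so are the graphs of $\min$ and $\max$. In that case
$$\mathrm{Or}(a,b,c)\iff\exists d\ \big(\min(c,d)=\min(a,b)\wedge\max(c,d)=\max(a,b)\big).$$

By duality, we may therefore assume that $x\ge\min(y,z)$ is not definable. By Theorem 8, some surjective periomorphism $f$ violates it. Since $f$ preserves $\le$, there are periodic sequences $p,q$ such that $o=\min(p,q)$ satisfies $f(o)<f(p)$ and $f(o)<f(q)$.

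Let $A=\{i:p_i>q_i\}$. Write $[s,s']$ for the sequence equal to $s$ on $A$ and to $s'$ elsewhere. Thus $p=[p,o]$ and $q=[o,q]$.

**Claim.** *There are periodic sequences $z_0\le z_1\le z_2\le\cdots$ on which $f$ is strictly increasing, such that in every coordinate $z_0=z_1$ or $z_1=z_2$.*

*Proof of the claim.* By surjectivity and monotonicity, above every sequence there is one with a larger $f$-value. So it suffices to find the first three terms. Choose $z\ge\max(p,q)$ with $f(z)>f(p)$.

If $f([p,z])>f(p)$, take $o,\ p,\ [p,z]$. Otherwise take $o,\ [o,z],\ z$, since then
$$f(o)<f(q)\le f([o,z])\le f([p,z])=f(p)<f(z).\qquad ◁$$

Let $R\ne\emptyset$ be a relation of $\mathfrak B$. A *threshold* of a tuple is its image under a weakly increasing map to $\{0,1\}$. We show by induction on the number of levels that $t\in R$ whenever all thresholds of $t$ lie in $R$.

This is clear for at most two levels. Otherwise, send the levels in order to $z_0,z_1,\dots$. Each coordinate gives a weakly increasing image of $t$ with fewer levels, which lies in $R$ by induction. Applying $f$ gives a tuple of the order type of $t$.

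Now let $s,t\in R$ be $\{0,1\}$-valued. Send a variable with $(s,t)$-values $(0,0)$, $(1,0)$, $(0,1)$, or $(1,1)$ to $o$, $p$, $q$, or $\max(p,q)$, respectively. Each coordinate is a weakly increasing image of $s$ or $t$. Applying $f$ and then a threshold just above $f(o)$ gives $\max(s,t)\in R$.

Thresholds commute with $\max$, so $\max$ preserves $R$. ∎

**Lemma 26.** *If $\mathfrak B$ qpp-defines Or and is not a positive equality structure, then the conclusion of Theorem 3(4) holds.*

*Proof.* Operations preserving Or are essentially unary [1]. By Theorem 8, the relations pp-definable in $(\mathfrak B,\mathrm{Or})$ are thus closed under finite unions.

Since $\mathfrak B$ is not a positive equality structure, identifying variables in one of its relations gives some $R\ne\mathbb Q^n$ with an injective tuple. The coordinate permutations of $R$ and the relations $x_i=x_j$, for $i\neq j$, cover $\mathbb Q^n$. A minimal subcover yields two proper pp-definable subsets $A_0,A_1$ with union $\mathbb Q^n$.

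Quantify $f,t$ universally at the front, and let bits range over $\{f,t\}$. Clauses are disjunctions of equalities. The reading is
$$\big(A_0(\bar u)\wedge x=f\big)\vee\big(A_1(\bar u)\wedge x=t\big).$$
If $f\ne t$, this simulates the Boolean game. If $f=t$, the EP wins by giving all bits that value. Now apply Proposition 7. ∎

**Lemma 27.** *If $\mathfrak B$ qpp-defines Mix, then there is $c$ such that $\Sigma_k\text{-QCSP}(\mathfrak B,<)$ reduces to $\Sigma_{k+c}\text{-QCSP}(\mathfrak B)$ for all $k$.*

*Proof.* Prefix the given sentence $\Phi$ with $\forall d,d'\,\exists p_1,\dots,p_{k+1}$. Impose $\mathrm{Mix}(x,d,d')$ on every existential variable $x$ of the new sentence.

The EP may always play within $I=(-\infty,\min(d,d'))$, and must do so if $d\ne d'$. On $I$, the formula $\mathrm{Mix}(x,y,d)$ expresses $x<y$. We use it for all strict inequalities, including those below.

Require $p_1<\dots<p_{k+1}$. If block $j$ of $\Phi$ is existential, require its variables to be less than $p_j$. If it is universal, replace each of its variables $u$ in the matrix by a copy $u'$. This copy is quantified existentially right after the block, subject to
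$$\mathrm{Mix}(p_j,u,u')\ \wedge\ u'<p_{j+1}.$$
For $u\le p_j$ this forces $u'=u$. For $u>p_j$ it permits any $u'\in(p_j,p_{j+1})$.

If $\Phi$ is true, the EP treats the copies as the moves of the UP. They lie below the next bound, as do all earlier values used in the matrix, so every order type of reply is available.

If $\Phi$ is false, the UP chooses $d\ne d'$. Before block $j$, all values used in the matrix are less than $p_j$. So the UP can follow a winning strategy below $p_j$, and every move is copied exactly. Now apply Proposition 7. ∎

*Proof of case 4 of Theorem 3.* Here $\mathfrak B$ is preserved by none of the eight operations. In particular it has a nontrivial relation, so Lemma 24 applies.

If $<$ or $\ne$ is qpp-definable, apply Lemma 23 to the corresponding expansion and use Proposition 7. For Mix or its dual, apply Lemma 23 to $(\mathfrak B,<)$ and use Lemma 27. In the remaining cases Or is qpp-definable, directly or by Lemma 25, and Lemma 26 applies. Hardness for even $k$ follows by increasing $c$ by one. ∎

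## 6 Open questions

The degree of the polynomial bounds in Sections 3 and 4 grows with $k$, so these arguments give no upper bounds for unbounded alternation. Within bounded alternation, two questions remain.

*Question 1:* Where is the boundary of tractability for the prefix $\forall\exists$, and for three or four blocks in the presence of a constant polymorphism? By Proposition 6, the boundaries for $\Pi_2$, $\Sigma_3$, and $\Sigma_4$ differ from that of Theorem 3 already within OH, unless P = NP.

*Question 2:* In case 4, how can the optimal constant $c$ be read off from a structure with a constant polymorphism?

## A Omitted proofs

### A.1 Proof of Corollary 5

The *basic* GOH formulas are equalities, weak inequalities, disjunctions of disequalities, and the clauses
$$x\ne x_1\vee\dots\vee x\ne x_p\ \vee\ x<y\ \vee\ y\ne y_1\vee\dots\vee y\ne y_q.$$
GOH formulas are obtained from these by conjunction and by passing from $\psi$ to $\bigwedge_i x_i\le y_i\wedge\big(\bigvee_i x_i\ne y_i\vee\psi\big)$. A structure is GOH if all its relations have GOH definitions.

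By Theorems 3 and 9(a), the following lemma implies Corollary 5.

**Lemma 28.** *Every tame OH structure $\mathfrak B$ is GOH.*

*Proof.* We use induction on the arity of a relation $R$ pp-definable in $(\mathfrak B,<)$. Let $\psi$ be the conjunction of:

- all basic formulas entailed by $R$;
- for each entailed $x\le y$ between distinct variables, the formula $x\le y\wedge(x\ne y\vee\psi_{xy})$, where $\psi_{xy}$ is a GOH definition of $R$ with $x,y$ identified.

Clearly $R$ entails $\psi$. Let $t$ satisfy $\psi$. If $t$ ties the two sides of an entailed inequality, then $t\in R$. So assume that it satisfies all of them strictly.

We prove the following for every equivalence relation $E$ contained in the kernel of $t$:

$(\ast)$ *$R/E$ has an injective tuple, and $t$ strictly satisfies every inequality between distinct classes that $R/E$ entails.*

If $R/E$ has an injective tuple, its entailed inequalities form a partial order. By Lemma 11(c), (d) and Corollary 12(a), $R/E$ then contains all linear extensions of that order. So $(\ast)$ for the kernel of $t$ gives $t\in R$.

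Each $R/E$ is nonempty, because $t$ satisfies the entailed disjunctions of disequalities. When $E$ is equality, $(\ast)$ follows from Lemma 11(a).

Now assume $(\ast)$ for all proper refinements of $E$. Splitting a class into two parts gives such a refinement $E'$. The parts form a free pair in $R/E'$, since $t$ ties them. By Lemma 16(1), $R/E$ has an injective tuple.

Suppose that $R/E$ entails $A\ge B$ for distinct classes with $t(A)\le t(B)$. We may assume that $A$ covers $B$ in the partial order.

First, all other classes are singletons. If a class $C\ne A,B$ is not, split it to obtain $E'$. Let $Y$ be the union of the classes not entailed to be at least $B$ in $R/E$. Then $Y$ is initial in $R/E$, and $Y\cup A$ is not. There are two possibilities.

- If $Y\cup A$ is initial in $R/E'$, Lemma 16(2) shows that $R/E$ entails $A\ge C\ge B$. This contradicts covering.
- Otherwise $R/E'$ entails $A\ge Z$ for a class $Z$ outside $Y\cup A$. Covering gives $Z=B$, which contradicts $(\ast)$ for $E'$.

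If $R/E$ entails $A>B$, then $R$ therefore entails a basic formula violated by $t$, which is impossible. So $R/E$ allows $A=B$, and its projection to these two classes defines $\le$.

Suppose that $A$ is not a singleton, and split it into $A_1,A_2$ to obtain $E'$. By $(\ast)$, $R/E'$ entails neither $A_1\ge B$ nor $A_2\ge B$. Hence
$$R/E'\ \wedge\ A_1\le B\ \wedge\ A_2\le B$$
has an injective tuple and the free pair $A_1,A_2$. Tying this pair is possible and forces $A=B$, contrary to Lemma 16(1). If instead $B$ is not a singleton, split $B$ and argue symmetrically. ∎

### A.2 Proof of Proposition 6

**Item 1.** Let $R(x,x',w,y)$ be $x=x'\Rightarrow w>y$. This is an OH trigger that pp-defines $<$. By Lemma 19 and Case 1 of Lemma 21, $\Sigma_3\text{-QCSP}(\mathbb Q;R)$ is coNP-complete.

Given a $\Pi_2$-sentence, first eliminate equality atoms, rejecting if two universal variables are identified. Draw an arc $w\to y$ for each constraint whose first two arguments coincide or are both universal.

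If there is a cycle or a nonempty path between universal variables, the UP wins by making all universal values equal. Otherwise any universal values can be extended by pairwise distinct fresh values that decrease along all arcs. This satisfies every constraint.

**Item 2.** Let
$$R(x_1,x_2,x_3,x_4)\iff(x_1=x_2\Rightarrow x_3\ge x_4)\ \wedge\ \max(x_1,x_2)\le\min(x_3,x_4).$$
This relation is OH, and $R(x,x,y,y)$ defines $x\le y$. The formula $\forall u\exists z\,\big(R(x,y,y,z)\wedge u\le z\big)$ defines $x<y$. The formula $\exists z\,\big(R(x,x',w,z)\wedge y<z\big)$ defines a trigger. Hence $\Sigma_5\text{-QCSP}(\mathbb Q;R)$ is coNP-complete.

Consider a $\Sigma_4$-sentence. If a variable of its last block shares a constraint with a different variable, the sentence is false. Otherwise that block can be removed.

Let $X$ be the set of variables in the first two blocks. Let $\preceq$ be the least preorder that contains the equality atoms and the unconditional inequalities, and that contains $x_4\preceq x_3$ whenever $x_1,x_2$ are equivalent in a constraint. It is computable in polynomial time and entailed by the matrix. So the sentence is false if a universal variable is comparable with another variable of $X$. We show that it is true otherwise.

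In the first block, the EP follows a linear extension of $\preceq$, with distinct values on distinct classes. In the third block, all variables lying below no variable of $X$ receive one common value larger than all others. The remaining variables are assigned monotonically, with a fresh value for each class disjoint from $X$.

All unconditional inequalities hold, as does every constraint in which $x_3$ has the largest value. In any other constraint, $x_1,x_2\preceq x_3\preceq y$ for some $y\in X$. If $x_1,x_2$ were inequivalent but had equal values, their classes would contain distinct variables of $X$, one of them universal. Both would lie below $y$, giving a forbidden comparability. So equal values imply equivalence, and then $x_4\preceq x_3$.

**Item 3.** For $n\ge2$, let $R_n$ consist of the weakly increasing $(n+1)$-tuples that are not strictly increasing. It is not an equality relation. Applying $\pi\pi$ or $\ell\ell$ to $(0,1,\dots,1)$ and $(1,1,2,\dots,n)$ gives a strictly increasing tuple, and the duals behave symmetrically. By Theorem 9(a), $(\mathbb Q;R_n)$ is in case 4.

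Let $n\ge k+2$. We claim that a $\Sigma_k$-sentence is equivalent to its relaxation in which each constraint is replaced by its chain of weak inequalities. The relaxation is decidable in polynomial time by [3].

Suppose that the relaxation is true, and let $\preceq$ be the preorder generated by its atoms. No universal variable is comparable with an earlier variable. After the $j$th universal block, the EP fixes a number $T_j$ exceeding all earlier $T_i$ and the absolute values of all moves so far. An existential variable $v$ receives the first applicable value in this list:

- the value of a universal variable equivalent to $v$;
- $T_j$, if $j$ is the last block with a universal variable below $v$;
- $-T_j$, if $j$ is the last block with a universal variable above $v$;
- $0$.

The universal variables mentioned here precede $v$, so this is a legal strategy. A variable lying between two universal variables is equivalent to both, and so the strategy respects $\preceq$.

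A chain meets the class of at most one universal variable. It therefore takes at most $2\lfloor k/2\rfloor+2\le n$ values. Hence all the original constraints hold. ∎
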